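\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\R{{\mathbb R}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\vp{{\varphi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[MZ inequalities by a change of variable]{Marcinkiewicz--Zygmund inequalities in quasi-Banach lattices by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolomoitsev and Tikhonov derived Marcinkiewicz--Zygmund (MZ) inequalities in a quasi-Banach function lattice from the Bernstein inequality. We give a shorter proof, with the same constants, that uses no oscillation, maximal or minimal function. The samples of $F$ are encoded in a composition $F\circ\tau$ with a map $\tau$ close to the identity, and both MZ inequalities follow from one linear estimate for $F\circ\tau-F$. We also show that the constants are sharp.
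\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a trigonometric polynomial of degree at most $n$ and let $t_k=\frac{2\pi k}{2n+1}$. For $1<p<\infty$, the Marcinkiewicz--Zygmund (MZ) inequality \cite[Ch.~X, \S~7]{Z} asserts that
\begin{equation}\label{mz}
\|T\|_{L_p(\T)}\asymp\bigg(\frac{2\pi}{2n+1}\sum_{k=0}^{2n}|T(t_k)|^p\bigg)^{1/p}
=\bigg\|\sum_{k=0}^{2n}|T(t_k)|\chi_{[t_k,t_{k+1})}\bigg\|_{L_p(\T)},
\end{equation}
with constants depending only on $p$. The last expression makes sense in any function lattice $X$. The main theorem of Kolomoitsev and Tikhonov \cite[Theorem~2.10]{KT} gives an equivalence of this kind for sufficiently dense nodes, whenever $X$ is quasi-Banach and the sampled functions satisfy a weighted Bernstein inequality in $X$.

Their proof has three stages. The local oscillation of $F$ is estimated first. Two comparisons then give bounds for a maximal and a minimal function \cite[Theorem~2.6]{KT}. Finally, two covering arguments lead from these functions to step functions.

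Our starting point is that the step function in \eqref{mz} equals $|T\circ\tau|$, where $\tau$ sends $[t_k,t_{k+1})$ to $t_k$. This turns the problem into a linear one:

\smallskip
\noindent{\it How far is $F\circ\tau$ from $F$ if the map $\tau$ moves each point only slightly?}
\smallskip

\noindent Taylor's formula answers this at once. A single choice of $\tau$ then gives both MZ inequalities, even for overlapping cells, and replaces the last two stages. The bounds for the maximal and minimal functions become special cases rather than steps of the proof.

The gain is in the structure of an argument that was already short. The termwise use of Bernstein's inequality in the Taylor series is shared with \cite{KT} and is not new. Remark~\ref{sharp} shows that this step loses nothing.

\smallskip
{\it Notations.} Let $\mu$ be a $\sigma$-finite measure on a domain $\Omega\subset\R^d$, or on $\Omega=\T^d$, in which case functions are periodic and points are taken modulo $2\pi$. By $X=X(\Omega,\mu;q)$, $0<q\le1$, we denote a quasi-Banach function lattice: $X$ is complete, $\|\cdot\|_X^q$ is subadditive, and $|f|\le|g|$ implies $\|f\|_X\le\|g\|_X$. To avoid questions of measurability, for an arbitrary function $f$ we put $\|f\|_X=\inf\{\|g\|_X: g\in X,\ |f|\le|g|\text{ a.e.}\}$. This changes nothing on $X$. The triangle inequality will be used in its standard form for finite or infinite sums (see Lemma~\ref{series}):
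\begin{equation}\label{tri}
|f|\le\sum_j|f_j|\ \text{ a.e.}\quad\Longrightarrow\quad \|f\|_X^q\le\sum_j\|f_j\|_X^q .
\end{equation}

Let $\mathcal F_n$, $n>0$, be a subspace of $X\cap C(\R^d)$. We fix $A,\b>0$ and a function $\vp_n\ge0$ on $\Omega$, and set
$$
Q_x=\overline{\{y\in\Omega:\ \|y-x\|_\infty\le An^{-\b}\vp_n(x)\}},\qquad x\in\Omega .
$$
A map $\tau:\Omega\to\R^d$ is called \emph{admissible} if $\tau(x)\in Q_x$ for all $x$. No regularity of $\tau$ is required. Maxima and minima over a set are taken over its closure, and $|\a|=\a_1+\dots+\a_d$ for $\a\in\Z_+^d$.

\smallskip
{\it Structure of the paper.} The main theorem is proved in Subsections~2.1 and~2.2. Subsection~2.3 treats its variant for translation invariant lattices, and Subsection~2.4 discusses earlier work. In Section~3 the same map $\tau$ gives the theorem of \cite{KT} on minimal sets of nodes. The appendix recalls the proof of \eqref{tri}.

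\section{MZ-type inequalities in quasi-Banach lattices}

\subsection{Boundedness of composition operators}

All the analysis is contained in the following estimate.

\begin{theorem}\label{comp}
Let $X=X(\Omega,\mu;q)$. Suppose that every $F\in\mathcal F_n$ is, for a.e.\ $x$, the sum on $Q_x$ of its Taylor series at $x$, and that
\begin{equation}\label{ber}
\|\vp_n^{|\a|}D^\a F\|_X\le B_\a n^{\b|\a|}\|F\|_X,\qquad \a\in\Z_+^d\setminus\{0\},
\end{equation}
where
$$
\eta=\sum_{\a\ne0}\bigg(\frac{A^{|\a|}B_\a}{\a!}\bigg)^q<\infty .
$$
Then, for every $F\in\mathcal F_n$ and every admissible $\tau$,
\begin{equation}\label{key}
\|F\circ\tau-F\|_X^q\le\eta\|F\|_X^q,
\end{equation}
and consequently
\begin{equation}\label{two}
(1-\eta)\|F\|_X^q\le\|F\circ\tau\|_X^q\le(1+\eta)\|F\|_X^q .
\end{equation}
\end{theorem}

\begin{proof}
For a.e.\ $x$,
$$
F(\tau(x))-F(x)=\sum_{\a\ne0}\frac{(\tau(x)-x)^\a}{\a!}\,D^\a F(x).
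$$
Since $|(\tau(x)-x)^\a|\le(An^{-\b}\vp_n(x))^{|\a|}$, inequality \eqref{ber} bounds the quasi-norm of the $\a$-th term by $\frac{A^{|\a|}B_\a}{\a!}\|F\|_X$. Now \eqref{tri} gives \eqref{key}, and then \eqref{two}.
\end{proof}

\subsection{General MZ-type inequalities}

We can now prove the main theorem, \cite[Theorem~2.10]{KT}. The number $N$ may be infinite.

\begin{theorem}\label{main}
Under the assumptions of Theorem~\ref{comp}, let $\Omega_k$ and $\Omega_k^*$, $k=1,\dots,N$, be nonempty subsets of $\Omega$ such that
$$
\sum_{k=1}^N\chi_{\Omega_k}\le c\qquad\text{and}\qquad \Omega_k^*\subset Q_x\ \text{ whenever }\ x\in\Omega_k .
$$
Then the following is true for every $F\in\mathcal F_n$.

\smallskip
\noindent{\rm (A)} If the sets $\Omega_k$ cover $\Omega$ and $\eta<1$, then
\begin{equation}\label{MZ}
\begin{split}
\frac1{c(1+\eta)^{1/q}}\bigg\|\sum_{k=1}^N\max_{\Omega_k^*}|F|\,\chi_{\Omega_k}\bigg\|_X&\le\|F\|_X\\
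&\le\frac1{(1-\eta)^{1/q}}\bigg\|\sum_{k=1}^N\min_{\Omega_k^*}|F|\,\chi_{\Omega_k}\bigg\|_X .
\end{split}
\end{equation}

\noindent{\rm (B)} The first inequality in \eqref{MZ} needs neither the covering property nor $\eta<1$.
\end{theorem}

\begin{proof}
Take any points $y_k\in\overline{\Omega_k^*}$ and put $s=\sum_k|F(y_k)|\chi_{\Omega_k}$. A point $x$ lies in $\Omega_k$ for at most $c$ indices $k$. Among the corresponding points $y_k$, let $\tau(x)$ be one at which $|F|$ is largest. If there are none, let $\tau(x)=x$. Then $\tau$ is admissible and
$$
c^{-1}s\le|F\circ\tau|\le s,
$$
where only the second inequality uses the covering property. By \eqref{two}, we have $\|s\|_X\le c(1+\eta)^{1/q}\|F\|_X$ and, in case (A), $\|s\|_X\ge(1-\eta)^{1/q}\|F\|_X$. Since the $y_k$ are arbitrary, they may be taken to be points of maximum or of minimum of $|F|$.
\end{proof}

The intermediate result \cite[Theorem~2.6]{KT} was not needed, but it is also an instance of \eqref{two}.

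\begin{corollary}\label{maxmin}
Under the assumptions of Theorem~\ref{comp}, for every $F\in\mathcal F_n$,
$$
\Big\|\max_{Q_x}|F|\Big\|_X^q\le(1+\eta)\|F\|_X^q\quad\text{and}\quad
\Big\|\min_{Q_x}|F|\Big\|_X^q\ge(1-\eta)\|F\|_X^q .
$$
\end{corollary}

\begin{proof}
Let $\tau(x)$ be a point of $Q_x$ at which the extremum is attained.
\end{proof}

Two remarks on the assumptions and the constants follow. Neither is used in the proofs.

\begin{remark}
$(i)$ The statements in \cite{KT} allow $\eta=\infty$ in part (B), but are then vacuous.

$(ii)$ In \cite{KT} the elements of $\mathcal F_n$ are only said to be infinitely differentiable. However, the proof there begins by expanding them in Taylor series, and without this assumption the result is false. Indeed, let $X=L_1(0,2)$, $n=1$, $A=2$ and $\vp_1=\chi_{(0,1)}$. Let $\mathcal F_1$ be spanned by a smooth $F$ with $F=1$ on $[0,1]$, $F(\frac32)=5$ and $\|F\|_X\le2$. The left side of \eqref{ber} vanishes, so the $B_\a$ can be chosen with $\eta<1$. For $N=c=1$, $\Omega_1=(0,1)$ and $\Omega_1^*=\{\frac32\}$, part (B) would give $5\le2(1+\eta)<4$. So would Corollary~\ref{maxmin}.

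$(iii)$ The expansion holds for entire functions. It also holds for real analytic $F$ on a convex $\Omega$ if \eqref{ber} is satisfied with $\eta<\infty$. In that case, by \eqref{tri}, the series $\sum_\a(An^{-\b}\vp_n(x))^{|\a|}|D^\a F(x)|/\a!$ converges for a.e.\ $x$. For such $x$ the Taylor series converges uniformly on $Q_x$, and its sum is $F$ by the identity theorem and continuity. Thus trigonometric, algebraic and M\"untz polynomials, exponential sums and band-limited functions are all included. Splines, the remaining example in \cite{KT}, belong to Subsection~2.3.
\end{remark}

\begin{remark}\label{sharp}
For all $d$, $q$, $A$ and $B_\a$ with $\eta<1$, both constants in \eqref{MZ} are attained with $c=1$. Let $\Omega=\R^d$, $n=1$, $\vp_1\equiv1$ and $X=L_q(\mu)$, where $\mu$ is the counting measure on the points $z_\a=3A\a$, $\a\in\Z_+^d$. Put $a_\a=A^{|\a|}B_\a/\a!$ and $p_\a(y)=B_\a(y-z_\a)^\a/\a!$. The cubes $Q_{z_\a}$ are separated, so there are smooth functions $F_\pm$ such that
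$$
\begin{array}{lll}
F_+=1,\quad& F_-=(1-\eta)^{1/q}\quad&\text{near }Q_{z_0},\\[2pt]
F_+=p_\a,& F_-=a_\a-p_\a&\text{near }Q_{z_\a},\ \a\ne0.
\end{array}
$$
Then $\|F_\pm\|_X=1$ and $\|D^\a F_\pm\|_X=B_\a$ for $\a\ne0$, so the span of either function satisfies our assumptions. Use the cells $z+[0,A)^d$, $z\in A\Z^d$, with the nodes $z+(A,\dots,A)$. Since $p_\a(z_\a+(A,\dots,A))=a_\a$, the resulting step functions $s_\pm$ satisfy $\|s_\pm\|_X^q=1\pm\eta$. For $\eta=1$, the same $F_-$ shows that the second inequality in \eqref{MZ} can fail with every constant.
\end{remark}

\subsection{Translation invariant lattices}

Here and in Section~3, $q=1$ and $X'$ is the associate space of $X$. Like the duality arguments in \cite{KT}, we assume that
\begin{equation}\label{dual}
\|f\|_X=\sup_{\|g\|_{X'}\le1}|(f,g)|,\qquad (f,g)=\int_\Omega f\overline g\,d\mu .
\end{equation}
This is true in every Banach function space in the sense of \cite[Ch.~1, \S\S~1--2]{BS}.

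The proofs of Theorem~\ref{main} and Corollary~\ref{maxmin} used only \eqref{two}. Hence the next statement yields \cite[Theorems~2.1 and~2.9]{KT}. Analyticity is not required. We need only the regularity implicit in the Newton--Leibniz formula used in \cite{KT}: for $\a\in\{0,1\}^d$, the function $D^\a F$ is locally absolutely continuous in $x_i$ whenever $\a_i=0$.

\begin{theorem}
Let $X$ be a translation invariant Banach lattice on $\R^d$ or $\T^d$, let $\vp_n\equiv1$, and suppose that
$$
\|D^\a F\|_X\le(Bn^\b)^{|\a|}\|F\|_X,\qquad\a\in\{0,1\}^d,\quad F\in\mathcal F_n .
$$
Then the conclusions of Theorems~\ref{comp} and~\ref{main} and of Corollary~\ref{maxmin} hold with $q=1$ and $\eta=(1+2AB)^d-1$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{key}. Put $\delta=An^{-\b}$ and $J_if(x)=\int_{-\delta}^{\delta}f(x+ue_i)\,du$. By \eqref{dual} and Tonelli's theorem, $\|J_if\|_X\le2\delta\|f\|_X$. Applying the formula $f(x+t_ie_i)=f(x)+\int_0^{t_i}\partial_if(x+ue_i)\,du$ in each variable in turn, with $t=\tau(x)-x$, we get
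$$
|F\circ\tau-F|\le\sum_{\a\in\{0,1\}^d\setminus\{0\}}J_1^{\a_1}\cdots J_d^{\a_d}|D^\a F| .
$$
The $\a$-th term has norm at most $(2AB)^{|\a|}\|F\|_X$, and these bounds add up to $\eta\|F\|_X$.
\end{proof}

\subsection{Historical notes}

Theorem~\ref{main}, Corollary~\ref{maxmin} and their translation invariant versions are due to Kolomoitsev and Tikhonov \cite{KT}. So is the use of the Taylor and Newton--Leibniz formulas in general lattices, and their oscillation bound implies \eqref{key}. We know of no other proof in this generality. The later paper \cite{K} quotes the MZ inequalities from \cite{KT}.

Estimating a displacement of nodes term by term in a power series goes back to Duffin and Eachus \cite{DE} and to Duffin and Schaeffer \cite{DS}. A multivariate version in $L_2$ appears in the appendix of \cite{BG}. Comparing a function with its interpolating step function is a standard method in sampling theory; see Feichtinger and Gr\"ochenig \cite{FeG} and F\"uhr and Gr\"ochenig \cite[\S~3]{FuG}, where the difference is controlled by the oscillation. Evaluating a supremum at a point that depends on $x$ is the classical linearization device of Kolmogorov, Seliverstov and Plessner. What we add is the observation that one composition estimate covers step functions, overlaps and extremal functions together.

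\section{MZ-type inequalities for quadrature nodes}

Let $\psi_0,\dots,\psi_n\in X\cap X'$ be orthonormal in $L_2(\Omega,\mu)$, let $\Psi_n$ be their span, and let $S_nf=\sum_{j=0}^n(f,\psi_j)\psi_j$. A quadrature formula can replace the condition $\eta<1$, and this is how minimal sets of nodes are reached in \cite{KT}. The following is \cite[Theorem~3.1]{KT}. We keep the classical duality argument used there, but the map $\tau$ removes a factor $c_2$ from the second inequality.

\begin{theorem}
Let $X$ be a Banach lattice satisfying \eqref{dual}. Let the points $x_k$, the weights $\mu_k\ge0$ and the measurable sets $\Omega_k\subset\Omega$, $k=1,\dots,N$, be given, and suppose that:
\begin{enumerate}
\item[$1)$] $(P,R)=\sum_k\mu_kP(x_k)\overline{R(x_k)}$ for all $P,R\in\Psi_n$;\footnote{The conjugation is omitted in the statement in \cite{KT} but is used in its proof. It makes no difference for trigonometric or algebraic polynomials.}
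\item[$2)$] $\mu_k\le c_1\mu(\Omega_k)$ for all $k$, and $\sum_k\chi_{\Omega_k}\le c_2$;
\item[$3)$] $\|S_nf\|_X\le C_1\|f\|_X$ for all $f\in X$;
\item[$4)$] $\Psi_n$ satisfies the assumptions of Theorem~\ref{comp} in both $X$ and $X'$, with the same $A$, $\b$, $\vp_n$ and $B_\a$;
\item[$5)$] $x_k\in Q_x$ whenever $x\in\Omega_k$.
\end{enumerate}
Then, for $P\in\Psi_n$ and $s=\sum_k|P(x_k)|\chi_{\Omega_k}$,
$$
\frac{\|s\|_X}{c_2(1+\eta)}\le\|P\|_X\le c_1C_1(1+\eta)\|s\|_X .
$$
\end{theorem}

\begin{proof}
The first inequality is Theorem~\ref{main}(B). For the second, let $\|g\|_{X'}\le1$ and $R=S_ng$. Since $(f,R)=(S_nf,g)$ for $f\in X$, we have $\|R\|_{X'}\le C_1$. Construct $\tau$ as in the proof of Theorem~\ref{main}, for the function $R$ and the points $x_k$. Then $|R(x_k)|\le|R\circ\tau|$ on $\Omega_k$, and $|R\circ\tau|$ is measurable. Therefore
$$
|(P,g)|=|(P,R)|\le c_1\sum_k|P(x_k)|\int_{\Omega_k}|R\circ\tau|\,d\mu\le c_1\|s\|_X\|R\circ\tau\|_{X'} .
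$$
By \eqref{two} in $X'$, the last factor is at most $C_1(1+\eta)$. It remains to use \eqref{dual}.
\end{proof}

\appendix

\section{A result from functional analysis}

The following standard fact, the Riesz--Fischer property, is used without comment in \cite{KT}.

\begin{lemma}\label{series}
Implication \eqref{tri} holds in every quasi-Banach function lattice $X(\Omega,\mu;q)$.
\end{lemma}

\begin{proof}
We may assume that $\sum_j\|f_j\|_X^q<\infty$. Passing to majorants, which increases this sum arbitrarily little, we may also assume that $0\le f_j\in X$. The partial sums $g_m$ of $\sum_jf_j$ converge in $X$ to some $g$ with $\|g\|_X^q\le\sum_j\|f_j\|_X^q$. For $l\ge m$ we have $(g_m-|g|)_+\le|g_l-g|$. Letting $l\to\infty$ gives $g_m\le|g|$ a.e. Hence $|f|\le|g|$ a.e.
\end{proof}

\end{document}
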